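\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algpseudocode}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\inner}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}

\title{A Short Proof of the Spectral Guarantee\\ for Adversarial Streaming PCA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vectors $x_1,\dotsc,x_n\in\R^d$ arrive in worst-case order, and the task is to approximate the top eigenvector of their covariance in space nearly linear in $d$. Price and Xun (FOCS 2024) proved that Oja's algorithm achieves this once the spectral ratio $R=\lambda_1/\lambda_2$ exceeds a constant times $\log n\log d$. We give a simpler, self-contained proof of their theorem at full strength.
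\begin{itemize}
\item The central step, exponential growth of the iterate, comes from one triangular linear system and a scalar recursion. The trajectory of the normalized iterate is never analyzed.
\item All rounding errors together amount to a change of the starting vector, so the lemmas for exact arithmetic also cover finite precision.
\item One more paragraph replaces $\log n$ by $\log\min(n,d)$, for the same algorithm.
\end{itemize}
\end{abstract}

\section{Introduction}

Let $X\in\R^{n\times d}$ have rows $x_1,\dotsc,x_n$. Let $\lambda_1\ge\lambda_2\ge\dotsb$ be the eigenvalues of $\Sigma=\frac1nX^TX$, and let $v^*$ be a top unit eigenvector. A streaming PCA algorithm reads the rows once and outputs a unit vector $u$. Its error is $\norm{Pu}$, where $P=I-v^*(v^*)^T$. The problem is easy with the $d^2$ words needed to hold $\Sigma$, and the aim is to use about $d$.

Oja's algorithm~\cite{Oja82} keeps a single vector. It draws $v_0$ at random, iterates
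\[
  v_i=(I+\eta x_ix_i^T)\,v_{i-1},
\]
and reports the direction of $v_n$. For an adversarial stream these factors need not commute, and there is no concentration to rely on. Price and Xun~\cite{PX24} showed that the algorithm succeeds anyway when $R=\lambda_1/\lambda_2$ is polylogarithmic.

The hard part of their proof is to show that $v_n$ is long. They bound how far the normalized iterate can move between any two times. A maximal inequality for sequences of vectors then bounds the correlation of this motion with the incoming rows. The result is an inequality with $\log\norm{v_n}$ on both sides, which they solve. This suggests a question:
\begin{quote}
\emph{Can the growth of the iterate be proved without following its direction?}
\end{quote}

\subsection{Our results}

It can. We reprove the main theorem of~\cite{PX24} and the streaming algorithm derived from it. Their lower bounds are separate results, which we do not revisit. Throughout, $n,d\ge2$, logarithms are in base $2$, and the stream is fixed before the algorithm draws its randomness.

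\begin{theorem}[{Fixed learning rate; \cite[Theorem 1.1]{PX24}}]\label{thm:oja}
Fix a constant $C\ge200$, and run Algorithm~\ref{alg:oja} with rate $\eta>0$.
\begin{enumerate}
\item[(a)] On every stream, the output is either $\perp$ or a unit vector $\wh v$ with
$\norm{P\wh v}\le\sqrt{\eta n\lambda_2}+d^{-9}$.
\item[(b)] If $\eta n\lambda_1>C\log d$, $\eta n\lambda_2<\frac1{C\log n}$, and $\eta\norm{x_i}^2\le1$ for all $i$, then the output is $\perp$ with probability at most $d^{-C/20}$.
\end{enumerate}
In particular, under the hypotheses of (b), Oja's algorithm without the final test meets the bound in (a) with probability at least $1-d^{-C/20}$.
\end{theorem}

Trying many rates at once removes the need to know $\eta$ and the bound on the rows. Say that $X$ has \emph{$b$-bit entries} if each entry is described by $O(b)$ bits and is either zero or of magnitude in $[2^{-b},2^b]$.

\begin{theorem}[{Unknown learning rate; \cite[Theorem 1.2]{PX24}}]\label{thm:full}
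Fix a constant $C\ge200$. Let $X\neq0$ have $b$-bit entries with $b>\log(nd)$, and let $R>2C^2\log n\log d$. Then Algorithm~\ref{alg:full} uses $O(b^2d)$ bits, and with probability at least $1-d^{-C/20}$ its output $u$ satisfies
\[
  \norm{Pu}^2\le\frac{4C\log d}{R}+d^{-9}.
\]
\end{theorem}

Both algorithms are those of Price and Xun.\footnote{Their pseudocode tests $\eta\norm{\bar x}$, while their proof uses $\eta\norm{\bar x}^2$. We follow the proof, and we specify the output when every run returns $\perp$.}

\begin{algorithm}[ht]
\caption{Oja's algorithm with a growth test, at rate $\eta$}\label{alg:oja}
\begin{algorithmic}
\State Draw $\wh v_0$ uniformly from the unit sphere, and set $s\gets0$.
\For{$i=1,\dotsc,n$}
  \State $u\gets(I+\eta x_ix_i^T)\wh v_{i-1}$; \quad $\wh v_i\gets u/\norm u$; \quad $s\gets s+\log\norm u$.
\EndFor
\State \Return $\wh v_n$ if $s>10\log d$, and $\perp$ otherwise.
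\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{Searching over the rate}\label{alg:full}
\begin{algorithmic}
\State In one pass, run Algorithm~\ref{alg:oja} at every rate $2^j$ with $j\in\mathbb Z$ and $\abs j\le4b+\log(2Cnd^2)$.
\State In the same pass, keep a row $\bar x$ of largest norm.
\State Let $\eta$ be the least rate whose run returned a vector.
\State If there is no such rate, or if $\eta\norm{\bar x}^2\ge1$, \Return $\bar x/\norm{\bar x}$.
\State Otherwise \Return the vector from the run at rate $\eta$.
\end{algorithmic}
\end{algorithm}

\paragraph{Dependence on the stream length.}
In our proof the factor $\log n$ enters only through the norm of one fixed matrix. A better bound on that norm gives a stronger theorem.

\begin{theorem}\label{thm:logd}
Theorems~\ref{thm:oja} and~\ref{thm:full} remain true with $\log n$ replaced by $\log\min(n,d)$ in the hypotheses on $\eta n\lambda_2$ and on $R$.
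\end{theorem}

Table~\ref{tab:compare} compares the two proofs. We cite no result of~\cite{PX24} in ours.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
Step & In \cite{PX24} & Here\\
\hline\hline
Growth certifies accuracy & Claim 3.1, Lemma 2.1 & Lemma~\ref{lem:cert}\\
Motion of the normalized iterate & Lemma 2.2 & not needed\\
Maximal inequality for sequences & Lemma 3.2 & not needed\\
Correlation of the motion with the rows & Lemma 2.5 & not needed\\
Norm of a triangular matrix & not used & Lemma~\ref{lem:tri}\\
Growth from $v^*$ & Lemma 2.6 & Lemma~\ref{lem:growth}\\
Rounding errors & tracked through each lemma & identity~\eqref{eq:backward}\\
\hline
\end{tabular}
\caption{The steps of the two proofs. Both get the factor $\log n$ from a dyadic splitting. In~\cite{PX24} it is applied to the trajectory; here it is a three-line induction on a matrix.}\label{tab:compare}
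\end{table}

\subsection{Related Work}

We keep the plan of~\cite{PX24}: growth certifies accuracy, and it is enough to prove growth from the start $v^*$. Lemma~\ref{lem:cert} is a form of their Lemma 2.1, with essentially their argument, and Section~\ref{sec:full} condenses their case analysis. The new parts are the proof of growth and the treatment of rounding.

We know of no other proof of Theorem~\ref{thm:oja}. Kacham and Woodruff~\cite{KW24} reach $R=\Omega(\log^2d)$ by subsampling the stream and then invoking the analysis of~\cite{PX24}. Theorem~\ref{thm:logd} gives that threshold without subsampling. Recent work on online PCA studies the same matrix product with no assumption on the spectrum. Zheng~\cite{Zhe26} shows that a fixed rate can suffer linear regret. Buzaglo, Garber, Hazan and Shamir~\cite{BGHS26} use Jensen's formula to control growth on average over a random rate. Theorem~\ref{thm:oja} instead needs growth at a prescribed rate.

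The closest precedent for our method is the analysis of the SOR and Kaczmarz iterations by Oswald~\cite{Osw94} and Oswald and Zhou~\cite{OZ15}, summarized in~\cite[Section 1]{OZ17}. They express the progress of a sweep through a triangular system, and bound it by the norm of the triangular part of a Gram matrix. We borrow this device. The logarithmic bound on triangular parts (Lemma~\ref{lem:tri}) is classical~\cite{KP70,Osw94}, and its version in terms of rank (Lemma~\ref{lem:rank}) is, up to the constant, \cite[Theorem 4]{OZ15}. We include proofs of both. Applied to the Gram matrix of the whole stream, the device gives only a constant lower bound on $\norm{v_n}$. We get exponential growth by first splitting off $v^*$ and then applying it to every prefix.

\section{Proof Overview}\label{sec:overview}

Put $\sigma_1=\eta n\lambda_1$ and $\sigma_2=\eta n\lambda_2$. Absorb the rate into the rows and split off their $v^*$ component:
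\[
  y_i=\sqrt\eta\,x_i=a_iv^*+z_i,\qquad z_i\perp v^*.
\]
If $Z$ is the matrix with rows $z_i$, then
\[
  \sum_{i=1}^na_i^2=\sigma_1\qquad\text{and}\qquad\norm Z^2=\sigma_2.
\]
Here and below, matrix norms are spectral norms. The unnormalized iterates are $v_t=B_tv_0$, where $B_t=(I+y_ty_t^T)\dotsm(I+y_1y_1^T)$. We write $B=B_n$. The first lemma says that a long iterate is an accurate one.

\begin{restatable}[Growth certifies accuracy]{lemma}{certlem}\label{lem:cert}
For every $v_0\in\R^d$, we have $\norm{Pv_n}\le\sqrt{\sigma_2}\,\norm{v_n}+\norm{v_0}$.
\end{restatable}

A random start loses only a polynomial factor against $\norm B$, so it remains to show that $\norm{Bv^*}$ is large. We take as unknowns the $n$ scalars $c_i=\inner{y_i,v_{i-1}}$ by which the rows get added to the iterate. Starting from $v^*$, they satisfy
\[
  c_i=a_i\inner{v^*,v_{i-1}}+(Lc)_i,
  \qquad\text{where}\quad
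  L_{ij}=\begin{cases}\inner{z_i,z_j}&\text{if } j<i,\\0&\text{otherwise.}\end{cases}
\]
The first term is the signal. The second is all the interference that the adversary can create, and it is a \emph{fixed linear map} applied to $c$. If $\norm L\le1$, then on every prefix the norm of $c$ is at least half the norm of the signal. Large coefficients lengthen the iterate, a longer iterate strengthens the later signal, and the gains compound.

\begin{restatable}[Growth from $v^*$]{lemma}{growthlem}\label{lem:growth}
If $\sigma_2\le1$ and $\abs{a_i}\le1$ for all $i$, then
\[
  \log\norm{Bv^*}\ge\frac{\sigma_1}{2(1+\norm L)^2}.
\]
\end{restatable}

Finally, $L$ is the part of $ZZ^T$ below the diagonal, which forces $\norm L\le\sigma_2\lceil\log n\rceil$. This explains the hypothesis $\sigma_2<1/(C\log n)$.

\section{Proof of the Upper Bound}

Arithmetic is exact until Section~\ref{sec:precision}.

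\paragraph{Setup.}
For any start $v_0$, let $c_i=\inner{y_i,v_{i-1}}$ and $E_t=\sum_{i\le t}c_i^2$. The update is $v_i=v_{i-1}+c_iy_i$, so $\norm{v_i}^2=\norm{v_{i-1}}^2+(2+\norm{y_i}^2)c_i^2$. Summing this, and projecting the update, gives
\begin{gather}
  \norm{v_t}^2\ge\norm{v_0}^2+2E_t,\label{eq:energy}\\
  Pv_t-Pv_0=\sum_{j\le t}c_jz_j,\qquad\text{whence}\qquad\norm{Pv_t-Pv_0}^2\le\norm Z^2E_t=\sigma_2E_t.\label{eq:drift}
\end{gather}

\subsection{Two Short Lemmas}

\certlem*
\begin{proof}[Proof of Lemma~\ref{lem:cert}]
By~\eqref{eq:drift}, $\norm{Pv_n}\le\sqrt{\sigma_2E_n}+\norm{v_0}$. By~\eqref{eq:energy}, $E_n\le\norm{v_n}^2$.
\end{proof}

\begin{lemma}[Triangular truncation]\label{lem:tri}
The strictly lower triangular part $T$ of an $n\times n$ matrix $G$ satisfies $\norm T\le\lceil\log n\rceil\norm G$.
\end{lemma}
\begin{proof}
Pad with zeros so that $n=2^k$, and induct on $k$. For $k=0$ we have $T=0$. Otherwise, cut the indices in half:
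\[
  T=\begin{pmatrix}T_1&0\\0&T_2\end{pmatrix}+\begin{pmatrix}0&0\\G_{21}&0\end{pmatrix}.
\]
Passing to a submatrix cannot increase the norm. So the second term has norm at most $\norm G$, and by induction the first has norm at most $(k-1)\norm G$.
\end{proof}

\subsection{Proof of Growth}

\growthlem*
\begin{proof}[Proof of Lemma~\ref{lem:growth}]
Take $v_0=v^*$, so that $Pv_0=0$. Let $\alpha_t=\inner{v^*,v_t}$ and $\kappa=(1+\norm L)^{-2}$. Subtracting~\eqref{eq:drift} from~\eqref{eq:energy},
\begin{equation}\label{eq:alpha}
  \alpha_t^2=\norm{v_t}^2-\norm{Pv_t}^2\ge1+(2-\sigma_2)E_t\ge1+E_t.
\end{equation}
Next, by the identity in~\eqref{eq:drift},
\[
  c_i=a_i\alpha_{i-1}+\inner{z_i,Pv_{i-1}}=a_i\alpha_{i-1}+\sum_{j<i}L_{ij}c_j.
\]
The first $t$ of these equations say that the leading $t\times t$ block of $I-L$ maps $(c_i)_{i\le t}$ to $(a_i\alpha_{i-1})_{i\le t}$. This block has norm at most $1+\norm L$, so $E_t\ge\kappa\sum_{i\le t}a_i^2\alpha_{i-1}^2$. With~\eqref{eq:alpha}, for every $t\ge0$,
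\[
  \alpha_t^2\ge F_t:=1+\kappa\sum_{i\le t}a_i^2\alpha_{i-1}^2.
\]
Hence $F_t=F_{t-1}+\kappa a_t^2\alpha_{t-1}^2\ge(1+\kappa a_t^2)F_{t-1}$. Since $F_0=1$ and $1+x\ge2^x$ on $[0,1]$,
\[
  \norm{Bv^*}^2\ge\alpha_n^2\ge F_n\ge\prod_{i=1}^n(1+\kappa a_i^2)\ge2^{\kappa\sigma_1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oja}]
With $v_0=\wh v_0$, the algorithm ends with $\wh v_n=v_n/\norm{v_n}$ and $s=\log\norm{v_n}$.

(a) A vector is returned only if $\norm{v_n}>d^{10}$. Then Lemma~\ref{lem:cert} gives $\norm{P\wh v_n}\le\sqrt{\sigma_2}+d^{-10}$.

(b) We have $\sigma_2\le1$ and $\abs{a_i}\le\norm{y_i}\le1$. Lemma~\ref{lem:tri} with $G=ZZ^T$ gives $\norm L\le\sigma_2\lceil\log n\rceil\le1$. So by Lemma~\ref{lem:growth},
\begin{equation}\label{eq:Bbig}
  \norm B\ge2^{\sigma_1/8}\ge d^{C/8}.
\end{equation}
Let $w$ be a unit top right singular vector of $B$. It does not depend on $v_0$, and $\norm{Bv}\ge\norm B\,\abs{\inner{w,v}}$ for all $v$. The output $\perp$ therefore implies $\abs{\inner{w,v_0}}\le d^{10-C/8}$. By the standard estimate for a coordinate of a random unit vector (Claim~\ref{claim:sphere}), this has probability at most $d^{10.5-C/8}\le d^{-C/20}$.
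\end{proof}

\subsection{Proof of Theorem~\ref{thm:full}}\label{sec:full}

\begin{proof}
Let $\eta_0$ be the power of two with $C\log d<\eta_0n\lambda_1\le2C\log d$. Since $2^{-2b}\le n\lambda_1\le nd\,2^{2b}$, it is one of the rates tried. The hypothesis on $R$ gives
\[
  \eta_0n\lambda_2\le\frac{2C\log d}R<\frac1{C\log n}.
\]
Call a rate $\eta$ \emph{heavy} if $\eta\norm{\bar x}^2\ge1$, and \emph{successful} if its run returns a vector. By Theorem~\ref{thm:oja}(b), $\eta_0$ is heavy or successful with probability at least $1-d^{-C/20}$. Assume that it is.

Suppose the output $u$ comes from the run at rate $\eta$. Then $\eta$ is the least successful rate and is not heavy, so $\eta\le\eta_0$. Theorem~\ref{thm:oja}(a) gives $\norm{Pu}\le\sqrt{\eta_0n\lambda_2}+d^{-9}$.

Suppose instead that $u=\bar x/\norm{\bar x}$. Then every successful rate is heavy, so $\eta_0$ is heavy. As $\norm{P\bar x}^2\le\norm{XP}^2=n\lambda_2$, we get $\norm{Pu}^2\le\eta_0n\lambda_2$.

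In both cases $\norm{Pu}^2\le2\eta_0n\lambda_2+2d^{-18}$, which is within the stated bound. The algorithm stores $\bar x$ and the states of $O(b)$ runs. By Section~\ref{sec:precision}, each takes $O(bd)$ bits.
\end{proof}

\subsection{Finite Precision}\label{sec:precision}

We show that Theorem~\ref{thm:oja} holds as stated when every step is rounded. The argument is a backward error analysis: it moves all the errors to the start.

Let $\delta=d^{-C/8}$ and $\eps=\delta/(n+1)$. Let $\wh v_i$ now be the unit vector in the direction of the stored state, and let $\rho_i=\norm{(I+y_iy_i^T)\wh v_{i-1}}\ge1$. Keeping $O(\log(nd))$ bits per coordinate ensures
\[
  \wh v_0=g+e_0,\qquad\wh v_i=\rho_i^{-1}(I+y_iy_i^T)\wh v_{i-1}+e_i,\qquad\norm{e_i}\le\eps,
\]
where $g$ is uniform on the sphere. Step $i$ adds to $s$ a number within $\eps$ of $\log\rho_i$. In the setting of Theorem~\ref{thm:full}, $\abs s=O(nb)$, so $s$ fits in $O(b)$ bits. Each step can be computed to this accuracy with $O(bd)$ bits of working memory.

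Put $r_i=\rho_1\dotsm\rho_i$, with $r_0=1$ and $B_0=I$. Then $\abs{s-\log r_n}\le\delta$ at the end of the run. Multiplying the update by $r_iB_i^{-1}$ gives
$r_iB_i^{-1}\wh v_i=r_{i-1}B_{i-1}^{-1}\wh v_{i-1}+r_iB_i^{-1}e_i$,
which telescopes to
\begin{equation}\label{eq:backward}
  r_n\wh v_n=B(g+\Delta),\qquad\Delta=\sum_{i=0}^nr_iB_i^{-1}e_i.
\end{equation}
Every factor of $B_i$ is symmetric with eigenvalues at least $1$, so $\norm{B_i^{-1}}\le1$. Also $r_i\le r_n$. Thus $\norm\Delta\le\delta r_n$, and the rounded run ends where an exact run from $g+\Delta$ would.

For (a), a vector is returned only if $r_n\ge2^{-\delta}d^{10}$. Lemma~\ref{lem:cert} holds for every start, including $g+\Delta$. Since $\delta\le d^{-25}$, it gives
\[
  \norm{P\wh v_n}\le\sqrt{\sigma_2}+\frac1{r_n}+\delta\le\sqrt{\sigma_2}+d^{-9}.
\]
For (b), the output $\perp$ implies $r_n\le2d^{10}$. By~\eqref{eq:Bbig} and~\eqref{eq:backward}, we then have
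\[
  \abs{\inner{w,g}}\le\frac{\norm{B(g+\Delta)}}{\norm B}+\norm\Delta\le2\delta r_n\le4d^{10-C/8}.
\]
By Claim~\ref{claim:sphere}, this has probability at most $4d^{10.5-C/8}\le d^{-C/20}$.

\section{Removing the Dependence on the Stream Length}

This section is needed only for Theorem~\ref{thm:logd}.

\begin{lemma}\label{lem:rank}
The matrix $L$ of Section~\ref{sec:overview} satisfies $\norm L\le\sigma_2(\lceil\log d\rceil+2)$.
\end{lemma}
\begin{proof}
We may assume $\sigma_2>0$. Give index $i$ the label $\lfloor\sigma_2^{-1}\sum_{j<i}\norm{z_j}^2\rfloor$. Since $Z$ has rank at most $d-1$, we have $\sum_j\norm{z_j}^2\le(d-1)\sigma_2$. The labels therefore cut the indices into at most $d$ intervals. Each interval $J$ has $\sum_{i\in J}\norm{z_i}^2\le2\sigma_2$, because its last term is at most $\sigma_2$ and the others sum to less than $\sigma_2$.

The entries of $L$ within intervals form a block diagonal matrix. By Cauchy--Schwarz, the block for $J$ has Frobenius norm at most $\sum_{i\in J}\norm{z_i}^2$, so this matrix has norm at most $2\sigma_2$. The other entries form the strictly lower block triangular part of $ZZ^T$. The induction of Lemma~\ref{lem:tri}, halving the list of intervals instead of the list of indices, bounds its norm by $\sigma_2\lceil\log d\rceil$.
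\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:logd}]
Only the case $d<n$ is new. The hypothesis on $\sigma_2$ in Theorem~\ref{thm:oja} served only to give $\sigma_2\le1$ and $\norm L\le1$. By Lemma~\ref{lem:rank}, both follow from $\sigma_2<1/(C\log d)$. In the proof of Theorem~\ref{thm:full}, the rate $\eta_0$ meets this condition once $R>2C^2\log^2d$.
\end{proof}

\appendix
\section{A Standard Estimate on the Sphere}

\begin{claim}\label{claim:sphere}
Let $g$ be uniform on the unit sphere of $\R^d$, and let $w$ be a fixed unit vector. Then $\Pr[\abs{\inner{w,g}}\le\tau]\le\tau\sqrt d$ for all $\tau\in[0,1]$.
\end{claim}
\begin{proof}
For $d=2$ the probability is $\frac2\pi\arcsin\tau\le\tau$. For $d\ge3$, the density of $\inner{w,g}$ at $t\in[-1,1]$ is
\[
  \frac{\Gamma(d/2)}{\sqrt\pi\,\Gamma((d-1)/2)}\,(1-t^2)^{(d-3)/2}\le\sqrt{\frac d{2\pi}},
\]
because $\Gamma(x+\frac12)\le\sqrt x\,\Gamma(x)$ for $x>0$. Integrate over $[-\tau,\tau]$.
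\end{proof}

\end{document}
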